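\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\exc}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\SLE}{\operatorname{SLE}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the $\SLE_{12}$ scaling limit\\ of bipolar-oriented planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon, Miller, Sheffield and Wilson proved that random bipolar-oriented planar maps with general face weights converge, in the peanosphere topology, to a $\sqrt{4/3}$-Liouville quantum gravity sphere decorated by $\SLE_{12}$. We give a proof that does not use the theory of random walks in cones. Their bijection with lattice paths is obtained by deleting one face at a time. The convergence of the path is deduced from Donsker's theorem and the classical local limit theorem by means of two short recursive inequalities. The method extends to steps with only a finite variance, which answers a question of the same authors.
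\end{abstract}

\section{Introduction}

\subsection{Bipolar orientations}\label{sec:def}

A \textit{bipolar map} is a finite connected planar map with at least one edge, together with an acyclic orientation that has a single source S and a single sink N, both on the outer face. Multiple edges are allowed. We picture all edges as pointing north.

We use the standard local description of such maps, see \cite{FMR} or \cite[Section~2]{BMFR}. At each vertex the incoming edges are consecutive, and so are the outgoing edges, so each group is ordered from west to east. Each inner face is bounded by two directed paths from its bottom vertex to its top vertex, called its \textit{west} and \textit{east sides}. If these have $i+1$ and $j+1$ edges, the face has \textit{type} $(i,j)$ and degree $i+j+2$. The outer face is bounded by two directed paths from S to N, the \textit{west} and \textit{east boundaries}. We always write $m+1$ and $n+1$ for their lengths, and $\ell$ for the number of edges of the map.

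Following westernmost outgoing edges leads from any vertex to N, and these paths form the \textit{NW tree}. Following easternmost incoming edges backwards leads to S, and these paths form the \textit{SE tree}.

\subsection{SLE and LQG}

Kenyon, Miller, Sheffield and Wilson \cite{KMSW} encoded a bipolar map by the heights in the two trees along the curve that runs between them. The result is a lattice path in the quadrant. For a large random map this path converges to a Brownian excursion with correlation $-1/2$, whatever the face weights, provided they satisfy a drift condition and a moment condition. By the mating-of-trees theorem \cite{DMS,GHMS,MS}, the same excursion encodes a $\sqrt{4/3}$-Liouville quantum gravity (LQG) sphere with an independent space-filling Schramm--Loewner evolution $\SLE_{12}$.

We reprove these results, which are Theorems~2, 5, 6 and~9 in the preprint numbering of \cite{KMSW}; see Theorems~\ref{thm:bij}, \ref{thm:path} and~\ref{thm:main} below. The encoding, the step distribution and its reversal symmetry are all taken from that paper. As there, the mating-of-trees theorem is quoted. It is a statement about the continuum object alone, and it serves only to identify the limit.

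\subsection{Random walks in cones}

The difficulty is that the path begins and ends next to the corner of the quadrant, so that one conditions on an event of vanishing probability. In \cite{KMSW} this is dealt with by citing the invariance principle of Duraj and Wachtel \cite{DuW}. That result rests on the work of Denisov and Wachtel \cite{DW15}, who construct a discrete harmonic function in the cone, couple the walk strongly with Brownian motion, and derive sharp asymptotics and local limit theorems for the killed walk. There are now other constructions of the harmonic function \cite{DW19,DW24}, and Denisov and Zhang \cite{DZ} have shown how to work with it without a strong coupling. For bounded face degrees, Bousquet-M\'elou, Fusy and Raschel \cite{BMFR} computed it by exact enumeration.

We need no discrete harmonic function in the cone, no strong coupling, and not even the order of magnitude of the probability $u_t$ of staying in the quadrant for $t$ steps. It is enough to know that
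\[
u_s\le C\,(t/s)^{7/4}\,u_t \qquad (1\le s\le t),
\]
and that a walk which survives for $t$ steps has fourth moment $O(t^2)$. The first bound keeps the path away from the axes. Since $7/4<2$, the two bounds together stop it from leaving the corner too quickly. Each is proved by iterating one inequality. The steps themselves need not have a fourth moment, because most long steps exit the quadrant.

The plan of identifying subsequential limits by showing that they avoid the boundary is due to Shimura \cite{Shi}. Garbit \cite{Gar} observed that this avoidance follows from a bound $u_t\le Cu_{2t}$, which he obtained for a class of walks from heat kernel estimates of Varopoulos. Those two papers, which treat bounded steps and a free endpoint, are the closest to ours in method; see also \cite{GMS}, where a conditioned limit is deduced from an unconditioned one for FK-decorated maps. Our proof of the bound on $u_s/u_t$ follows the pattern of the separation lemmas of Kesten \cite{Kes} and Lawler \cite{Law}. Cutting a bridge into pieces and reversing the last one is also a known device \cite{CC,DW15}. What we add is the combination of the crude exponent $7/4$ with a drift inequality for the fourth moment.

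\subsection{Outline}

Section~\ref{sec:paths} proves the bijection and states the limit theorem for the path. Section~\ref{sec:walks} proves that theorem from Donsker's theorem, the local limit theorem for unconstrained walks, and the reflection principle for Brownian motion. Section~\ref{sec:limit} translates it into the language of SLE and LQG, which completes the proof. Section~\ref{sec:var} is a supplement in which the moment condition is weakened.

\section{Bipolar maps and lattice paths}\label{sec:paths}

\subsection{The path of a map}

For an edge $e$, let $X(e)$ be the distance from its tail to S in the SE tree, and let $Y(e)$ be the distance from its head to N in the NW tree. The \textit{interface curve} between the trees starts with the lowest edge $e_0$ of the west boundary. After an edge $e$ with head $v$, it visits a \textit{successor} $e^+$, given by the following rule.
\begin{enumerate}
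\item If $e$ is the easternmost incoming edge at $v$, then $e^+$ is the westernmost outgoing edge at $v$. If $v$ is N, the curve stops instead.
\item Otherwise $v$ is the top of the inner face $f$ to the east of $e$. The curve crosses $f$, and $e^+$ is the lowest edge of the east side of $f$.
\end{enumerate}
In the first case $(X,Y)$ changes by $(1,-1)$, which we call an \textit{edge step}. In the second case, let $f$ have type $(i,j)$. The lower $i$ edges of its west side are in the SE tree, and the upper $j$ edges of its east side are in the NW tree. So $(X,Y)$ changes by $(-i,j)$, which we call a \textit{face step}.

Set $e_{t+1}=e_t^+$ and $Z_t=(X_t,Y_t)=(X(e_t),Y(e_t))$, and write $W(M)$ for the path $(Z_t)$ of a map $M$. It starts at $(0,m)$ and stays in $\Z_{\ge0}^2$. It can stop only at the top edge of the east boundary, where its value is $(n,0)$.

\subsection{Deleting a face}

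The proof of the next theorem in \cite{KMSW} passes through a larger class of maps with missing edges. A deletion argument in the tradition of Tutte lets us stay among ordinary bipolar maps.

\begin{theorem}\label{thm:bij}
The interface curve visits each edge once and crosses each inner face once. The mapping $W$ is a bijection between bipolar maps with $\ell$ edges and boundary lengths $m+1$, $n+1$, and paths in $\Z_{\ge0}^2$ from $(0,m)$ to $(n,0)$ made of $\ell-1$ edge steps and face steps. Faces of type $(i,j)$ correspond to steps $(-i,j)$.
\end{theorem}

\begin{proof}
We treat all $\ell,m,n$ together, and induct on the number $r$ of inner faces or face steps. For $r=0$, the map is a directed path with $m+1$ edges, and the lattice path consists of $m$ edge steps.

For a lattice path, let $s$ be the length of its initial run of edge steps. For a map with west boundary $v_0v_1\cdots v_{m+1}$, let $s\le m$ be maximal such that $v_1,\dots,v_s$ have in-degree~$1$. By the successor rule, $W$ preserves both $m$ and $s$. We show that for $r\ge1$, maps and paths alike are in bijection with quadruples
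\begin{equation}\label{eq:quad}
(O',h,i,j),\qquad h,i,j\ge0,\quad h\le s(O'),\quad h+j\le m(O'),
\end{equation}
where $O'$ is an object of the same kind with $r-1$ in place of $r$.

\textit{Paths.} A path begins with $s\le m$ edge steps and then a step $(-i,j)$ with $i\le s$. Put $h=s-i$. Replace these $s+1$ steps by $h$ edge steps starting from $(0,m-i+j)$, which lead to the same point $(h,m-s+j)$. This gives a quadruple \eqref{eq:quad}. Each quadruple arises exactly once, namely from $s=h+i$ and $m=m(O')+i-j$.

\textit{Maps.} The vertex $v_{s+1}$ has in-degree at least $2$. Otherwise $s=m$ and every directed path to N lies in the west boundary, so that $r=0$. Hence $v_{s+1}$ is the top of the inner face $f$ to the east of $e_s=v_sv_{s+1}$. Let $(i,j)$ be the type of $f$. Since $v_1,\dots,v_s$ have in-degree $1$, the west side of $f$ must be $v_h\cdots v_{s+1}$, with $h=s-i\ge0$. This side separates $f$ from the outer face, so its interior vertices have degree $2$. Delete its edges and interior vertices. The result is a bipolar map $M'$ with $m(M')=m-i+j\ge h+j$ and $s(M')\ge h$, so we have a quadruple \eqref{eq:quad}.

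Conversely, given $(M',h,i,j)$, draw a directed path of $i+1$ edges to the west of $M'$, from vertex number $h$ of its west boundary to vertex number $h+j+1$. The new map is bipolar. It has $s=h+i$ because $h\le s(M')$. Thus the two operations are inverse to each other.

\textit{Compatibility.} The deletion does not change the easternmost incoming edge at any remaining vertex, or the face to the east of any remaining edge. It changes the westernmost outgoing edge only at $v_h$, where that edge becomes $e_s^+$. So all remaining edges keep their successors, except that $e_{h-1}$ is now followed by $e_s^+$. (If $h=0$, then $e_s^+$ becomes the first edge.) The edge sequence of $M$ is therefore that of $M'$ with $e_h,\dots,e_s$ inserted, and it crosses the one additional face $f$. Moreover, $W(M)$ is the path with quadruple $(W(M'),h,i,j)$. All the assertions now follow from the induction hypothesis.
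\end{proof}

\subsection{Path scaling limit}

Fix $m,n\ge0$ and weights $a_2,a_3,\ldots\ge0$, with $a_k>0$ for some $k\ge3$. The weight of a map is the product of $a_{\deg f}$ over its inner faces $f$. We choose a map with $\ell$ edges and boundary lengths $m+1$, $n+1$ with probability proportional to its weight, and let $Z_0,\dots,Z_{\ell-1}$ be its path. Put $Z_\ell=Z_{\ell-1}$ and
\[
d=\gcd\{k:a_k>0\}.
\]

\begin{theorem}\label{thm:path}
\textup{(a)} Maps of positive weight exist only if
\begin{equation}\label{eq:cong}
2(\ell-1)\equiv m+n \pmod d,
\end{equation}
and they exist for all large $\ell$ satisfying \eqref{eq:cong}.

Suppose now that some $\lambda\in(0,\infty)$ satisfies
\begin{equation}\label{eq:hyp}
\sum_{k\ge2}\binom{k-1}{2}a_k\lambda^k=1
\qquad\text{and}\qquad
\sum_{k\ge2}k^4a_k\lambda^k<\infty .
\end{equation}
Let $\nu$ be the probability measure that gives the steps $(1,-1)$ and $(-i,j)$ masses proportional to $\lambda^{-2}$ and $a_{i+j+2}\lambda^{i+j}$. Let $\ell\to\infty$ subject to \eqref{eq:cong}.

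\textup{(b)} The process $(Z_{\lfloor\ell t\rfloor}/\sqrt\ell)_{0\le t\le1}$ converges in law, for the uniform norm, to the Brownian excursion in the quadrant from the origin to itself with covariance matrix
\[
\Sigma=\sigma^2\begin{pmatrix}1&-1/2\\-1/2&1\end{pmatrix},
\]
where $\sigma^2$ is the variance of either coordinate under $\nu$.

\textup{(c)} For each $\eps_1>0$ there is an $\eps_2>0$ such that the following holds for large $\ell$. Every block of at most $\eps_2\ell$ consecutive steps that avoids the first and last $\eps_1\ell$ steps has a law within total variation distance $\eps_1$ of that of independent samples from $\nu$.
\end{theorem}

\begin{remark}
In \cite{KMSW} the first sum in \eqref{eq:hyp} is assumed to be at least $1$ at the radius of convergence $R>0$ of $\sum a_kz^k$. By continuity this produces $\lambda\le R$. It is then assumed that $\lambda<R$ or $\sum k^4a_kR^k<\infty$, and either condition gives \eqref{eq:hyp}. In particular the theorem covers any finite set of face degrees, including triangulations (where $\sigma^2=2/3$), and uniform bipolar maps (where $\lambda=1/2$).
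\end{remark}

\begin{remark}
For even $d$, the preprint version of \cite{KMSW} asks that $m+n$ be even and that \eqref{eq:cong} hold modulo $d/2$. This is equivalent to \eqref{eq:cong} unless $4\mid d$, in which case the full modulus is needed. For instance, a quadrangulation with $m=n=0$ and $r$ inner faces has $\ell=2r+1$.
\end{remark}

\subsection{The step distribution}\label{sec:step}

Assume \eqref{eq:hyp}. Write $p_0=\nu(1,-1)$, and let $p_k$ be the mass of each of the $k-1$ face steps with $i+j+2=k$. Then $\sum k^4p_k<\infty$, and in particular $\nu$ has finite variance. Let $\Delta=(\xi,\zeta)$ have law $\nu$.

The vectors $(\xi,\zeta)$ and $(-\zeta,-\xi)$ have the same law, and \eqref{eq:hyp} gives
\[
\E[\xi-\zeta]=2p_0-\sum_{k\ge2}(k-1)(k-2)p_k=0 .
\]
So $\E\Delta=0$ and $\E\xi^2=\E\zeta^2=\sigma^2$. The quantity $\xi(\xi+2\zeta+1)$ vanishes on the edge step, and its sum over the face steps with $i+j=r$ is $\sum_{i=0}^r i(3i-2r-1)=0$. Hence $\E[\xi\zeta]=-\sigma^2/2$, and $\nu$ has covariance $\Sigma$.

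Let $\Lambda$ be the group generated by differences of steps in the support of $\nu$. Its generators are the vectors $(-i-1,j+1)$ with $a_{i+j+2}>0$. It contains $(1,1)$, because some $k\ge3$ has positive weight. Therefore $\Lambda=\{(x,y)\in\Z^2:d\mid y-x\}$. Call a pair $(z,w)$ \textit{$t$-compatible} if $w-z\in t(1,-1)+\Lambda$. This is necessary for going from $z$ to $w$ in $t$ steps. Condition \eqref{eq:cong} says that $((0,m),(n,0))$ is $(\ell-1)$-compatible.

From now on $Z$ denotes the random walk with step law $\nu$. It starts at $z$ under $\P_z$, and $\P=\P_{(0,m)}$. Let $\tau$ be its first time outside $\Z_{\ge0}^2$, and put
\[
T=\ell-1,\qquad \cE=\{\tau>T,\ Z_T=(n,0)\},\qquad q_t(z,w)=\P_z(\tau>t,\ Z_t=w).
\]
Along any path in $\cE$, the powers of $\lambda$ in the step probabilities multiply to $\lambda^{-m-n}$. So by Theorem~\ref{thm:bij}, the path of the random map has law $\P(\,\cdot\mid\cE)$.

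Finally, write $(x,y)^*=(y,x)$. The \textit{reversal} $t\mapsto Z_{T-t}^*$ turns each step $(\xi,\zeta)$ into $(-\zeta,-\xi)$, so it preserves the probabilities of paths. It exchanges the roles of $m$ and $n$.

\section{Walks in the quadrant}\label{sec:walks}

Let $Q=(0,\infty)^2$ and $\rho(x,y)=\min(x,y)$. Let $B$ be Brownian motion with covariance $\Sigma$, and let $\varphi_t$ be the density of $B_t-B_0$. The letters $c$ and $C$ denote positive constants that may change from line to line, and that depend only on $\nu$, $m$ and $n$.

\subsection{The Brownian excursion}

As in \cite{KMSW}, we characterize the limit by resampling. A \textit{Brownian excursion} is a continuous process $\exc$ on $[0,1]$ that is at the origin at times $0$ and $1$, lies in $Q$ in between, and has the following property. For every small $\delta>0$, given $\exc(\delta)$ and $\exc(1-\delta)$, its restriction to $[\delta,1-\delta]$ is a bridge of $B$ conditioned to stay in $Q$. Existence is known, and it also follows from Section~\ref{sec:proof}. The next lemma is standard too, and we prove it for completeness.

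\begin{lemma}\label{lem:bm}
\textup{(i)} For small $\eps$, the probability that $B$, started at $(\eps,\eps)$, stays in $Q$ during $[0,1]$ and has $\rho(B_1)>2$ is at least $c\eps^3$.

\textup{(ii)} The law of a Brownian excursion is unique.
\end{lemma}

\begin{proof}
A multiple of $(x,y)\mapsto x+e^{i\pi/3}y$ turns $B$ into a standard planar Brownian motion and $Q$ into the wedge $0<\arg z<\pi/3$. We work in these coordinates. Let $G$ be the group of order $6$ generated by the reflections in the sides of the wedge. By the reflection principle, the killed motion has transition density
\[
K_t(z,w)=\frac{e^{-(|z|^2+|w|^2)/2t}}{2\pi t}\,A(z,w/t),
\qquad
A(z,w)=\sum_{g\in G}\det(g)\,e^{\langle gz,w\rangle}.
\]
Let $H(z)=\operatorname{Im}z^3$, a product of linear forms defining the three mirror lines. The power series $A$ vanishes when $z$ or $w$ is on a mirror line, so $A(z,w)=H(z)H(w)\Psi(z,w)$ with $\Psi$ continuous. Each term of $A$ has the same degree in $z$ as in $w$, and the part of degree $3$ in each is $H(z)H(w)/4$. So $\Psi=1/4$ when $z=0$ or $w=0$. Thus
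\[
K_t(z,w)=H(z)H(w)\wh K_t(z,w),
\]
where $\wh K$ is jointly continuous for $t>0$ and $z,w$ in the closed wedge, and is positive when $z=0$ or $w=0$. Part (i) follows by Fatou's lemma.

For (ii), fix $0<t_1<\dots<t_r<1$. Given $\exc(\delta)=z$ and $\exc(1-\delta)=w$, the values of $\exc$ at these times have joint density
\[
\frac{\wh K_{t_1-\delta}(z,z_1)\,\wh K_{t_2-t_1}(z_1,z_2)\cdots\wh K_{1-\delta-t_r}(z_r,w)}{\wh K_{1-2\delta}(z,w)}\ \prod_{i=1}^rH(z_i)^2 .
\]
As $\delta\to0$ we have $z,w\to0$ almost surely, so this density converges locally uniformly to the same expression with $\delta=0$ and $z=w=0$. Integrate against a compactly supported continuous function and apply bounded convergence. This determines the finite-dimensional laws of $\exc$.
\end{proof}

\subsection{Bridges away from the boundary}

The local limit theorem for lattice walks with finite variance \cite[Section~22]{BR} states that
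\begin{equation}\label{eq:llt}
t\,\P_z(Z_t=w)=d\,\varphi_1\big((w-z)/\sqrt t\big)+o(1)\qquad(t\to\infty),
\end{equation}
uniformly over $t$-compatible pairs $(z,w)$. Here $d$ appears as the index of $\Lambda$ in $\Z^2$. In particular $q_t(z,w)\le C/t$. The convergence of unconstrained bridges used in the next proof goes back to Liggett \cite{Lig}.

\begin{lemma}\label{lem:bridge}
Let $s$ and an $s$-compatible pair $(z,w)$ depend on $T$. Suppose that $s/T\to t>0$, $z/\sqrt T\to\bar z\in Q$ and $w/\sqrt T\to\bar w\in Q$. Then $Tq_s(z,w)$ has a positive limit that depends only on $(t,\bar z,\bar w)$. Under $\P_z(\,\cdot\mid\tau>s,\ Z_s=w)$, the walk rescaled by $T$ in time and $\sqrt T$ in space converges to the bridge of $B$ from $\bar z$ to $\bar w$, of duration $t$, conditioned to stay in $Q$.
\end{lemma}

\begin{proof}
First condition only on $Z_s=w$. Fix $\alpha\in(0,1)$. By \eqref{eq:llt}, the density of the first $\lfloor\alpha s\rfloor$ steps with respect to the free walk is
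\[
\varphi_{(1-\alpha)t}\big(\bar w-Z_{\lfloor\alpha s\rfloor}/\sqrt T\big)\big/\varphi_t(\bar w-\bar z)+o(1),
\]
with a uniform error. The main term is a bounded continuous function of the rescaled path. So Donsker's theorem gives convergence to the Brownian bridge on $[0,\alpha t]$. Reversal gives tightness on $[t/2,t]$, and hence convergence on $[0,t]$.

The Brownian bridge stays in $Q$ with positive probability. This event is a continuity set, because the minimum of each coordinate has no atom. We may therefore condition on it, and both claims follow, the first by another use of \eqref{eq:llt}.
\end{proof}

\subsection{Two estimates near the corner}

Let $u_t=\P(\tau>t)$. A one-dimensional Brownian motion of variance $\sigma^2$, started at $\eps$, stays positive for unit time with probability less than $\eps/\sigma$. So Donsker's theorem and the Markov property give, for each $\eps>0$ and all large $t$,
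\begin{equation}\label{eq:kill}
\P\big(\tau>2t,\ \rho(Z_t)<\eps\sqrt t\big)\le(\eps/\sigma)\,u_t .
\end{equation}

\begin{lemma}\label{lem:ratio}
For $1\le s\le t$ we have $0<u_s\le C(t/s)^{7/4}u_t$.
\end{lemma}

\begin{proof}
Let $g_t=\P(\tau>t,\ \rho(Z_t)\ge\sqrt t)$. This is positive for large $t$: choose $k\ge3$ with $a_k>0$, and take $\lceil2t/3\rceil$ steps $(0,k-2)$ followed by edge steps.

For an integer $L\ge2$, let $2\beta(L,\eps)>0$ be the probability that $B$, started at $(\eps,\eps)$, stays in $Q$ during $[0,L-1]$ and has $\rho(B_{L-1})>\sqrt L$. Increasing the coordinates of the starting point can only help. So by Donsker's theorem, for fixed $L$ and $\eps$ and all large $t$,
\begin{equation}\label{eq:push}
g_{Lt}\ge\beta(L,\eps)\,\P\big(\tau>t,\ \rho(Z_t)\ge\eps\sqrt t\big).
\end{equation}
By Lemma~\ref{lem:bm}(i) and scaling, $\beta(L,1)\ge cL^{-3/2}$ for large $L$. Fix $L$ so that $\beta(L,1)\ge\theta:=L^{-7/4}$. Apply \eqref{eq:push} with $\eps=1$, and then \eqref{eq:kill} and \eqref{eq:push} with $\eps=\sigma\theta/2$. For all $t$ at least some $t_0$, we get
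\[
g_{Lt}\ge\theta g_t>0
\qquad\text{and}\qquad
u_{Lt}\le Cg_{Lt}+\frac\theta2\,u_t .
\]
Therefore
\[
\frac{u_{Lt}}{g_{Lt}}\le C+\frac12\,\frac{u_t}{g_t},
\]
and $u_t/g_t$ is bounded along the sequence $t_i=L^it_0$. For $i\le j$ it follows that
\[
u_{t_i}\le Cg_{t_i}\le C\theta^{i-j}g_{t_j}\le C(t_j/t_i)^{7/4}u_{t_j}.
\]
Since $u_t$ is positive and nonincreasing, this extends to all $1\le s\le t$.
\end{proof}

\begin{lemma}\label{lem:max}
For $t\ge1$ and $R>0$ we have
$\P\big(\tau>t,\ \max_{s\le t}|Z_s|\ge R\big)\le C\,t^2u_t/R^4$.
\end{lemma}

\begin{proof}
Let $F(z)=1+|z|^4$. We claim that for $z=(x,y)\in\Z_{\ge0}^2$,
\begin{equation}\label{eq:drift}
\E\big[F(z+\Delta);\ z+\Delta\in\Z_{\ge0}^2\big]\le F(z)+C\sqrt{F(z)} .
\end{equation}
Expanding the square of $|z+\Delta|^2$ and using $2\langle z,\Delta\rangle\le|z|^2+|\Delta|^2$ gives
\[
|z+\Delta|^4\le\big(|z|^2+2\langle z,\Delta\rangle\big)^2+4|z|^2|\Delta|^2+3|\Delta|^4 .
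\]
The first two terms are nonnegative. Since $\E\Delta=0$, their sum has expectation at most $|z|^4+C|z|^2$. For the last term, note that at most $x+1$ face steps of each degree $k$ keep the walk in the quadrant. Hence
\[
\E\big[|\Delta|^4;\ z+\Delta\in\Z_{\ge0}^2\big]\le4+(x+1)\sum_kk^4p_k\le C(1+|z|^2),
\]
which proves \eqref{eq:drift}.

For any stopping time $J$, put $\mu_t=\E[F(Z_{t\wedge J});\ \tau>t\wedge J]$. By \eqref{eq:drift} and the Cauchy--Schwarz inequality,
\[
\mu_{t+1}-\mu_t\le C\,\E\big[\sqrt{F(Z_t)};\ \tau\wedge J>t\big]\le C\sqrt{\mu_tu_t},
\]
so $\sqrt{\mu_{t+1}}\le\sqrt{\mu_t}+C\sqrt{u_t}$. Summing and using Lemma~\ref{lem:ratio}, we find that
\[
\sqrt{\mu_t}\le C\sum_{s=1}^t\sqrt{u_s}\le C\sqrt{u_t}\sum_{s=1}^t(t/s)^{7/8}\le Ct\sqrt{u_t}.
\]
That is, with a constant that does not depend on $J$,
\begin{equation}\label{eq:moment}
\E\big[F(Z_{t\wedge J});\ \tau>t\wedge J\big]\le Ct^2u_t .
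\end{equation}
Take $J$ to be the first time that $|Z|\ge R$, and apply Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}\label{sec:proof}

Assume \eqref{eq:cong} and \eqref{eq:hyp}, let $T$ be large, and put $r=\lfloor T/3\rfloor$.

\medskip\noindent\textit{Removing the endpoint condition.}
Lemma~\ref{lem:ratio} gives $u_{2r}\ge cu_r$. By \eqref{eq:kill}, we can fix $\eps$ so small that $\P(\tau>r,\ \rho(Z_r)\ge\eps\sqrt r)\ge cu_r$. By Lemma~\ref{lem:max}, we can then fix $R$ so large that
\begin{equation}\label{eq:box}
\P(\tau>r,\ Z_r\in D)\ge cu_r,\qquad\text{where } D=[\eps\sqrt r,R\sqrt r]^2 .
\end{equation}
We may arrange that the same holds for the walk started at $(0,n)$, with $u_r$ replaced by $u_r^*=\P_{(0,n)}(\tau>r)$. Reversing the last $r$ steps gives
\[
\P(\cE)=\sum_{z,w}q_r\big((0,m),z\big)\;q_{T-2r}(z,w)\;q_r\big((0,n),w^*\big).
\]
By \eqref{eq:cong}, the pair $(z,w)$ is $(T-2r)$-compatible whenever the two outer factors are nonzero. For such pairs with $z,w\in D$, the middle factor is at least $c/T$, by Lemma~\ref{lem:bridge} and compactness. So
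\begin{equation}\label{eq:lower}
\P(\cE)\ge c\,u_ru_r^*/T>0 .
\end{equation}
The middle factor is always at most $C/T$. Hence any event $A$ determined by the first $r$ steps satisfies $\P(A\cap\cE)\le C\,\P(A,\ \tau>r)\,u_r^*/T$. Dividing by \eqref{eq:lower} gives
\begin{equation}\label{eq:dom}
\P(A\mid\cE)\le C\,\P(A,\ \tau>r)/u_r .
\end{equation}

\medskip\noindent\textit{Part \textup{(b)}.}
Fix $\delta\in(0,1/6)$ and let $s=\lfloor\delta T\rfloor$. Combine \eqref{eq:dom} first with Lemma~\ref{lem:max} and then with \eqref{eq:kill}, bounding $u_s/u_r$ by Lemma~\ref{lem:ratio} in each case. For any $\eta,\eps>0$ and all large $T$, we get
\begin{align}
\P\Big(\max_{t\le s}|Z_t|\ge\eta\sqrt T\ \Big|\ \cE\Big)&\le C\,\frac{\delta^2}{\eta^4}\,\frac{u_s}{u_r}\le C\eta^{-4}\delta^{1/4},\label{eq:ends}\\
\P\big(\rho(Z_s)<\eps\sqrt s\ \big|\ \cE\big)&\le C\eps\,\frac{u_s}{u_r}\le C\eps\,\delta^{-7/4}.\label{eq:axes}
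\end{align}
By reversal, the same bounds hold at the other end of the path.

Taking $\eta$ large and $\eps$ small shows that, given $\cE$, the pair $(Z_s,Z_{T-s})/\sqrt T$ is tight and its subsequential limits lie in $Q\times Q$. Given this pair, the path on $[s,T-s]$ is a conditioned bridge, and Lemma~\ref{lem:bridge} applies to every sequence of endpoints that converges in $Q\times Q$. So along any subsequence on which the pair converges in law, the rescaled middle part converges to the corresponding mixture of Brownian bridges conditioned to stay in $Q$.

In particular the middle part is tight for each $\delta$. For fixed $\eta$, the bound \eqref{eq:ends} tends to $0$ with $\delta$, and this controls the two end parts. Hence the whole rescaled path, linearly interpolated, is tight in $C[0,1]$. By the previous paragraph every subsequential limit is a Brownian excursion, and Lemma~\ref{lem:bm}(ii) gives convergence. As the limit is continuous, it is also the limit of the step function $Z_{\lfloor\ell t\rfloor}/\sqrt\ell$.

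\medskip\noindent\textit{Part \textup{(c)}.}
If (c) failed for some $\eps_1$, then along a sequence $T\to\infty$ there would be blocks of $b=o(T)$ steps, starting at times $s$ with $s/T\to t\in(0,1)$, whose laws stay at distance at least $\eps_1$ from $\nu^{\otimes b}$. Put $s'=\lfloor(T-s)/2\rfloor$ and condition on $Z_s=z$ and $Z_{s+s'}=w$. By (b) and compactness, it suffices to show that the conditional law of the block approaches $\nu^{\otimes b}$ whenever $z/\sqrt T$ and $w/\sqrt T$ converge in $Q$. With respect to the first $b$ steps of the free walk from $z$, this law has density
\[
\Gamma=\mathbf 1_{\{\tau>b\}}\,\frac{q_{s'-b}(Z_b,w)}{q_{s'}(z,w)} .
\]
In $b$ steps the free walk moves by $o(\sqrt T)$ in probability. So $\Gamma\to1$ in $\P_z$-probability, by Lemma~\ref{lem:bridge}. The total variation distance is $\E_z[(1-\Gamma)_+]$, which therefore tends to $0$.

\medskip\noindent\textit{Part \textup{(a)}.}
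Here we do not assume \eqref{eq:hyp}. The degrees of the inner faces add up to $2\ell-(m+n+2)$, so \eqref{eq:cong} is necessary. For existence, keep only finitely many of the positive weights, with the same gcd $d$ and with some degree $k\ge3$ among them. For these weights \eqref{eq:hyp} has a solution, and \eqref{eq:lower} applies. \qed

\section{Scaling limit}\label{sec:limit}

\subsection{Statement}

\begin{theorem}\label{thm:main}
Fix the boundary lengths $m+1$ and $n+1$, and face weights satisfying \eqref{eq:hyp}. Let $\ell\to\infty$ subject to \eqref{eq:cong}. Then the rescaled random bipolar map with its interface curve converges in law, in the peanosphere topology, to a unit-area $\sqrt{4/3}$-LQG sphere with an independent space-filling $\SLE_{12}$.
\end{theorem}

\subsection{The peanosphere}

A surface with a space-filling curve running between two trees has an \textit{interface function}, which records the heights in the two trees along the curve. For a bipolar map this is the path $Z$, with time rescaled to $[0,1]$ and space rescaled by a constant times $\sqrt\ell$. Convergence in the \textit{peanosphere topology} means uniform convergence of interface functions \cite[Section~4.2]{KMSW}.

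The continuum interface function is given by the following theorem of Miller and Sheffield \cite[Theorem~1.1]{MS}, which builds on \cite{DMS,GHMS}. Let $\gamma\in(0,2)$ and $\kappa'=16/\gamma^2$. On a unit-area $\gamma$-LQG sphere, draw an independent space-filling $\SLE_{\kappa'}$ curve $\eta'$ from a marked point to itself, parametrized by quantum area. Then the left and right quantum boundary lengths of $\eta'([0,t])$ form, up to a constant factor, a Brownian excursion in the quadrant of duration $1$, for a Brownian motion with equal variances and correlation $-\cos(\pi\gamma^2/4)$. This excursion almost surely determines the curve-decorated surface.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:path}(b), the interface function converges to the excursion with correlation $-1/2$. The equation $\cos(\pi\gamma^2/4)=1/2$ gives $\gamma^2=4/3$ and $\kappa'=12$.
\end{proof}

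\section{Steps with finite variance}\label{sec:var}

The second condition in \eqref{eq:hyp} says that $\nu$ has a third moment, which is what \cite{DuW} requires in a cone of angle $\pi/3$. It is asked in \cite[Remark~1]{KMSW} whether a second moment is enough. It is, and only the function $F$ needs to change. The idea is that after an early long step the walk is close to the $y$-axis and is unlikely to survive, so $F$ may be smaller there.

\begin{theorem}
Theorems~\ref{thm:path} and~\ref{thm:main} remain true when the second condition in \eqref{eq:hyp} is weakened to $\sum_kk^3a_k\lambda^k<\infty$.
\end{theorem}

\begin{proof}
The law $\nu$ still has finite variance. We used more than this only in Lemma~\ref{lem:max}, and we used that lemma only to obtain \eqref{eq:box} and \eqref{eq:ends}.

Consider the first coordinate $X$ alone. For an integer $x\ge0$, let $1/v(x)$ be the probability that $X$, started at $0$, reaches $[x,\infty)$ before becoming negative. Put $v(x)=0$ for $x<0$, so that $v$ is nondecreasing. The gambler's ruin estimates for centered walks on $\Z$ with finite nonzero variance \cite[Section~5.1]{LL} say that for $x\ge0$ and $t\ge1$,
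\begin{equation}\label{eq:ruin}
c(x+1)\le v(x)\le C(x+1),
\qquad
\P_{(x,y)}\Big(\min_{s\le t}X_s\ge0\Big)\le\frac{C(x+1)}{\sqrt t}.
\end{equation}
Since $\xi\le1$, the probability of reaching a level $x'>x$ from $x$ before becoming negative is $v(x)/v(x')$. Conditioning on the first step gives $\E\,v(x+\xi)=v(x)$ for $x\ge0$.

We claim that \eqref{eq:drift} holds for
\[
F(x,y)=1+x^4+v(x)\,y^3 .
\]
By Taylor's formula and $\xi\le1$, we have $\E[(x+\xi)_+^4]\le x^4+6\sigma^2(x+1)^2$. For the last term of $F$, use $(y+\zeta)_+^3\le y^3+3y^2\zeta+3y\zeta^2+|\zeta|^3$ together with
\begin{align*}
\E[v(x+\xi)\,\zeta]&=\E[(v(x+\xi)-v(x))\,\zeta]\le0,\\
\E[v(x+\xi)\,\zeta^2]&\le\sigma^2v(x+1)\le Cv(x),\\
\E[v(x+\xi)\,|\zeta|^3]&\le v(x+1)\Big(1+(x+1)\sum_kk^3p_k\Big)\le Cv(x)^2 .
\end{align*}
The first line holds because $\xi\zeta\le0$ and $v$ is nondecreasing. The third holds because at most $x+1$ face steps of each degree have $x+\xi\ge0$. So the left side of \eqref{eq:drift} is at most $F+C(v^2+vy)$, where $v=v(x)$. The claim follows from $v^4\le CF$ and $v^2y^2\le v^4+vy^3\le CF$. The proof of \eqref{eq:moment} used only \eqref{eq:drift}, so \eqref{eq:moment} holds for the new $F$.

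If $\rho(z)\ge\eps\sqrt r$ and $z\notin[\eps\sqrt r,R\sqrt r]^2$, where $R\ge\eps$, then $F(z)\ge c\eps R^3r^2$. So \eqref{eq:moment} with $J=\infty$ and Markov's inequality give \eqref{eq:box} for large $R$.

For \eqref{eq:ends}, let $J$ be the first time that $|Z|\ge\eta\sqrt T$. If $|z|\ge\eta\sqrt T$, then $x$ or $y$ is at least $\eta\sqrt T/2$. Since $r-s\ge T/7$ for large $T$, in either case \eqref{eq:ruin} gives
\[
\P_z(\tau>r-s)\le\min\Big(1,\frac{Cv(x)}{\sqrt T}\Big)\le C(\eta^{-4}+\eta^{-3})\,\frac{F(z)}{T^2}.
\]
By the strong Markov property at $J$ and \eqref{eq:moment},
\[
\P(J\le s,\ \tau>r)\le C(\eta^{-4}+\eta^{-3})\,\delta^2u_s .
\]
With \eqref{eq:dom} and Lemma~\ref{lem:ratio}, this gives \eqref{eq:ends} with $\eta^{-4}+\eta^{-3}$ in place of $\eta^{-4}$. The rest of the proof is unchanged.
\end{proof}

\section{Open question}

Suppose that $\nu$ is centered and has infinite variance, but lies in the domain of attraction of a Gaussian law. Does Theorem~\ref{thm:path}(b) hold with $\sqrt\ell$ replaced by the natural normalization? For heavier tails, Kavvadias and Miller \cite{KM} obtain stable limits for the infinite-volume map.

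\end{document}
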